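\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\Kb}{\overline K}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Kc}{K^{\mathrm{conn}}}
\newcommand{\Gb}{\overline G}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\HP}{HP}
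\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Ordinary primes of Anderson $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an Anderson $t$-motive of generic characteristic over a global function field $K$, of any rank and with any Hodge weights. We prove the analogue for $M$ of Serre's conjecture on ordinary primes. If the monodromy group of $M$ is reductive, then the places at which the Newton polygon equals the Hodge polygon have positive density. If the group is also connected, they have density one. Up to a set of density zero, they are the places that split completely in a certain finite Galois extension of $K$.

Without reductivity, we determine the polygon that takes the place of the Hodge polygon. In particular, the set of ordinary places of any $t$-motive is either finite or of positive density. The main step shows that the Frobenius at $v$, reduced modulo $v$ itself, seldom lies on a given variety of dimension less than that of the geometric monodromy group.
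\end{abstract}

\maketitle

\section{Introduction and statement of results}

An abelian variety over a number field is said to be \emph{ordinary} at a prime of good reduction above $p$ if its reduction has as many $p$-torsion points as its dimension allows. Equivalently, the Newton polygon of Frobenius equals the Hodge polygon. A conjecture attributed to Serre (see \cite[no.~133]{SerreIV}, \cite[\S7]{Pink98}) predicts that the ordinary primes have positive density, and that they have density one when the $\ell$-adic monodromy group is connected. It is known in dimension at most $2$ and is open in general. The same behaviour is expected of motives of higher weight. For Ramanujan's function, this is the unproved assertion that $p\nmid\tau(p)$ for a set of primes of density one. The difficulty is that the condition at $p$ is a congruence modulo $p$ itself, so that the Chebotarev density theorem does not apply to it directly.

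Over function fields, the counterparts of abelian varieties and of motives are the $t$-motives of Anderson \cite{Anderson}. Pink \cite{Pink97} settled the question for Drinfeld modules, which correspond to the Hodge weights $(0,\dots,0,1)$. In this paper we settle it for all $t$-motives over global fields. Earlier work is described in Section \ref{sec:lit}.

\subsection{Notation and setup}\label{sec:setup}

Let $\F_q$ be a finite field of characteristic $p$, let $A=\F_q[t]$, and let $K$ be a finite extension of the rational function field $\F_q(\theta)$. Put $z=t-\theta$. If $f$ is a polynomial, rational function or power series, or a matrix of these, then $f^{(i)}$ is obtained by raising its coefficients to the power $q^i$. Let $\sigma$ be the endomorphism $f\mapsto f^{(1)}$ of $K[t]$.

A \emph{$t$-motive} of rank $r$ over $K$ is a free $K[t]$-module $M$ of rank $r$ with an isomorphism $\tau:(\sigma^*M)[1/z]\to M[1/z]$; see \cite{HJ}. We do not assume that $M$ is effective, pure or uniformizable. In a basis of $M$,
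\[
\tau(x)=\Psi x^{(1)},\qquad \Psi\in\GL_r(K[t,1/z]).
\]
The \emph{Hodge weights} of $M$ are the integers $\mu_1\le\dots\le\mu_r$ such that the $z^{\mu_i}$ are the elementary divisors of $\Psi$ over $K[[z]]$. Put $h_i=\mu_1+\dots+\mu_i$. The \emph{Hodge polygon} $\HP(M)$ joins the points $(i,h_i)$ for $0\le i\le r$.

Fix a finite set $S$ of places of $K$ such that $\theta\in O_S^*$ and $\Psi\in\GL_r(O_S[t,1/z])$, where $O_S$ is the ring of $S$-integers. We consider only places $v\notin S$. Let $\F_v$ be the residue field, $n=\deg v=[\F_v:\F_q]$, and $\theta_v\in\F_v$ the image of $\theta$. Let $\fp_v\in A$ be the minimal polynomial of $\theta_v$. The Frobenius at $v$ is the matrix
\[
\Pi_v=\Psi\Psi^{(1)}\cdots\Psi^{(n-1)}\bmod v.
\]
Since $\Pi_v^{(1)}$ is conjugate to $\Pi_v$, its characteristic polynomial $\chi_v$ has coefficients in $A[1/\fp_v]$. The \emph{Newton slopes} at $v$ are the numbers $\ord_{\fp_v}(\alpha)/[\F_v:\F_q(\theta_v)]$, where $\alpha$ runs over the roots of $\chi_v$. Taken in increasing order, they define the \emph{Newton polygon} $\NP_v(M)$. It lies on or above $\HP(M)$ by Lemma \ref{lem:hasse}. We call $v$ \emph{ordinary} if the two polygons are equal, and we put
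\[
\pi_M^{\mathrm{ord}}(n)=\#\{v:\deg v=n,\ \NP_v(M)=\HP(M)\}.
\]

We call $v$ \emph{regular} if $\F_v=\F_q(\theta_v)$. Only $O(q^{n/2})$ places of degree $n$ are not regular, because for these $\theta_v$ lies in a proper subfield of $\F_{q^n}$.

Choose $Y\in\GL_r(\Ks[[t]])$ with $\Psi Y^{(1)}=Y$. The rule $g(Y)=Y\rho(g)$ defines the $t$-adic representation
\[
\rho:\Gal(\Ks/K)\longrightarrow\GL_r(\F_q[[t]]).
\]
Let $\Gamma$ be its image, and $\Gamma^{\geo}$ the image of $\Gal(\Ks/K\overline{\F}_q)$. Their Zariski closures over $\F_q((t))$ are the \emph{monodromy group} $G$ and the \emph{geometric monodromy group} $G^{\geo}$. We write $G^0$ for the identity component of $G$, and we call $G$ reductive if $G^0$ is. Let $\Kc$ be the fixed field of $\rho^{-1}(G^0)$, so that $\Gal(\Kc/K)\cong G/G^0$.

\subsection{Summary of results}

\textbf{Density results:} For reductive $G$, Theorem \ref{thm:main} identifies the ordinary places up to a set of density zero and gives an asymptotic formula for $\pi_M^{\mathrm{ord}}(n)$. Reductivity is automatic for abelian varieties. For $t$-motives it can fail, and there may then be no ordinary places at all (Example \ref{ex:none}). Theorem \ref{thm:general} describes what happens for arbitrary $M$, and Theorem \ref{thm:A} treats general coefficient rings.

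\textbf{Frobenius at $v$ modulo $v$:} If $v$ is regular of degree $n$, then every factor of $\Pi_v$ except the first is defined and invertible at $t=\theta_v$. We may therefore put
\begin{equation}\label{eq:Rv}
R_v=R_v(M)=\big(\Psi^{(1)}\cdots\Psi^{(n-1)}\big)\big|_{t=\theta}\bmod v\ \in\GL_r(\F_v).
\end{equation}
The place $v$ is ordinary exactly when $R_v$ avoids a fixed hypersurface. Theorem \ref{thm:avoid} shows that $R_v$ seldom lies on a fixed variety of small dimension.

The idea of its proof is as follows. A relation satisfied by $R_v$ has $n$ Frobenius conjugates. These constrain the product of the last few factors of $\Pi_v$ at many values of $t$. By interpolation, we turn them into one identity in $t$. Such an identity can be tested modulo a fixed power of $t$, and there the Chebotarev density theorem is available.

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
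Let $M$ be a $t$-motive over $K$ with reductive monodromy group. There is a Galois extension $K_M/K$, contained in $\Kc$, with the following properties.
\begin{enumerate}
\item[(i)] All but finitely many regular ordinary places split completely in $K_M$.
\item[(ii)] The number of places of degree $n$ that split completely in $K_M$ and are not ordinary is $o(q^n/n)$ as $n\to\infty$.
\end{enumerate}
Consequently, with $d=[K_M\cap\overline{\F}_q:\F_q]$,
\begin{equation}\label{eq:asymp}
\pi_M^{\mathrm{ord}}(n)=\left(\frac{d\cdot\mathbf 1_{d\mid n}}{[K_M:K]}+o(1)\right)\frac{q^n}{n},
\end{equation}
and the ordinary places have Dirichlet density $1/[K_M:K]$.
\end{theorem}

Combining this with Stalder's criterion for reductivity (Theorem \ref{thm:stalder}(c) below), we obtain the analogue of Serre's conjecture in its usual form.

\begin{corollary}\label{cor:serre}
Suppose that $M$ is semisimple up to isogeny and that its endomorphism algebra is separable over $\F_q(t)$. Then the ordinary places of $M$ have positive Dirichlet density. If $G$ is connected, then all but $o(q^n/n)$ places of degree $n$ are ordinary. In general, this last statement holds after replacing $K$ by $\Kc$.
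\end{corollary}

\begin{remark}
Let $M$ come from an abelian $t$-module of rank $r$ and dimension $e$, on whose Lie algebra $t$ acts as $\theta$. Then $v$ is ordinary exactly when the $\fp_v$-torsion of the reduction over $\overline{\F}_v$ is isomorphic to $(A/\fp_v)^{r-e}$, the largest it can be. This is the case that corresponds to abelian varieties.
\end{remark}

Our next result makes no assumption on $M$. The polygon in it is the normalized Hodge polygon of a semisimplification of $M$, formed after a purely inseparable extension of the coefficients; see \eqref{eq:nu}.

\begin{theorem}\label{thm:general}
Let $M$ be any $t$-motive over $K$. There is a polygon $\nu(M)$, on or above $\HP(M)$, such that:
\begin{enumerate}
\item[(i)] $\NP_v(M)$ lies on or above $\nu(M)$ for all but finitely many $v$;
\item[(ii)] the conclusions of Theorem \ref{thm:main} hold with the condition $\NP_v(M)=\nu(M)$ in place of ordinarity.
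\end{enumerate}
In particular, the set of ordinary places has positive density if $\nu(M)=\HP(M)$, and is finite otherwise.
\end{theorem}

Now let $\mathbf A$ be the ring of functions regular outside one closed point of a smooth, projective, geometrically connected curve over $\F_q$. The definitions for $\mathbf A$-motives are recalled in Section \ref{sec:A}.

\begin{theorem}\label{thm:A}
Let $M$ be an $\mathbf A$-motive of generic characteristic over a global function field $K$, whose $\lambda$-adic monodromy groups are reductive. There is a finite Galois extension $K_M/K$ such that, apart from $o(q^n/n)$ exceptions, a place of degree $n$ is ordinary if and only if it splits completely in $K_M$.
\end{theorem}

These results all rest on the following theorem.

\begin{theorem}\label{thm:avoid}
Let $M$ be any $t$-motive of rank $r$ over $K$. Let $H\subset\GL_r$ be a closed subvariety over $K$, not necessarily irreducible, with $\dim H<\dim G^{\geo}$. Let $H(v)$ be the zero set of a fixed system of equations for $H$, reduced modulo $v$. Then
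\[
\#\{v\text{ regular}:\deg v=n,\ R_v\in H(v)\}=o(q^n/n)\qquad(n\to\infty).
\]
\end{theorem}

\begin{remark}
The proof uses a compactness argument (Lemma \ref{lem:eta}), and we obtain no explicit rate of decay in the terms $o(q^n/n)$.
\end{remark}

We end with two examples. The first is an analogue of the problem for modular forms of weight $k+1$. The second shows that reductivity cannot be omitted from Theorem \ref{thm:main}, even for simple motives.

\begin{example}\label{ex:weight}
Let $q\ge4$, $k\ge1$, $K=\F_q(\theta)$ and $\Psi=\left(\begin{smallmatrix}1&z^k\\1&0\end{smallmatrix}\right)$. Then $G=\GL_2$. At a prime $\fp\in A$ of degree $n$ with root $\zeta$, the trace of Frobenius is
\[
a_\fp=\sum_I\prod_{i\in I}\big(t-\zeta^{q^i}\big)^k\in A,
\]
where $I$ runs over the subsets of $\Z/n\Z$ with $I\cap(I+1)=\varnothing$. We have $\fp\nmid a_\fp$ for all but $o(q^n/n)$ primes $\fp$ of degree $n$.
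\end{example}

\begin{example}\label{ex:none}
The following $t$-motives have no ordinary places, and the second is simple.
\begin{enumerate}
\item[(a)] The $t$-motive with $\Psi=\left(\begin{smallmatrix}z&1\\0&z\end{smallmatrix}\right)$.
\item[(b)] The $K[t]$-module $K[t^{1/p}]$ with $\tau(f)=(t^{1/p}-\theta^{1/p})f^{(1)}$, where $K=\F_q(\theta^{1/p})$.
\end{enumerate}
\end{example}

Section \ref{sec:lit} reviews the literature, and Section \ref{sec:prelim} collects the tools that we need. We prove Theorem \ref{thm:avoid} in Section \ref{sec:avoid} and deduce Theorem \ref{thm:main} in Section \ref{sec:main}. Theorems \ref{thm:general} and \ref{thm:A} are proved in Section \ref{sec:ext}, and the examples in Section \ref{sec:ex}.

\section{Surrounding literature}\label{sec:lit}

\subsection{Ordinary primes over number fields}

Serre showed that an elliptic curve without complex multiplication is ordinary at a set of primes of density one; see \cite{Serre81}. In 1982, Ogus \cite{Ogus}, following Katz, obtained positive density for abelian surfaces. Noot \cite{Noot} and Pink \cite{Pink98} treated abelian varieties with special monodromy groups. In 2009, Bogomolov and Zarhin \cite{BZ} obtained density one for K3 surfaces after a finite extension of the base field. In 2016, Sawin \cite{Sawin} computed the exact density for abelian surfaces in terms of the components of the monodromy group, and Theorem \ref{thm:main} has the same shape. More recent results include those of Fit\'e \cite{Fite} and of Wang and Zhang \cite{WZ} on abelian varieties with extra endomorphisms, and that of Can and Lin \cite{CL} on $\mu$-ordinary primes of K3 surfaces.

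The basic argument in this subject compares a divisibility with an archimedean bound. If an integer of size $O(p)$ is divisible by $p$, then the quotient takes only finitely many values, and each value is a closed condition on the monodromy group. This argument is lost when the relevant traces are much larger than $p$. Gouv\^ea \cite{Gouvea} discusses the resulting problem for modular forms.

\subsection{Drinfeld modules and $t$-motives}

The closest earlier result is due to Pink \cite{Pink97}. In 1997, he determined the Dirichlet density of the places of each reduction type, and so of the ordinary places, for Drinfeld modules of generic characteristic over finitely generated fields. For a Drinfeld module of rank $r\ge2$, the trace of Frobenius at a regular place of degree $n$ has degree at most $n/r$. It is therefore divisible by $\fp_v$ only if it vanishes. In Example \ref{ex:weight}, the corresponding bound on the degree is $kn/2$, which is too weak for this kind of argument once $k\ge3$. We know of no earlier density theorem for ordinary places of general $t$-motives.

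In 2010, following a sketch of Tamagawa, Stalder \cite{Stalder} proved the semisimplicity conjecture for $\mathbf A$-motives and identified their monodromy groups with their Tannakian groups. We use both results.

\subsection{Auxiliary polynomials}

The proof of Theorem \ref{thm:avoid} borrows three ideas. The first is to count points over a finite field with an auxiliary function of controlled degree, as Stepanov \cite{Stepanov} did. The second is to pass to a Galois cover on which Frobenius acts through a deck transformation, as in Bombieri's version of that method \cite{Bombieri}. The third is to interpolate many pointwise conditions by a polynomial of small degree, which must then vanish identically. This is the principle of Sudan's list decoding algorithm \cite{Sudan}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Basic notation}\label{sec:basic}

We use the following conventions.
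\begin{itemize}
\item $\theta_i=\theta^{q^i}$, and $\Psi_{a,b}=\Psi^{(a)}\cdots\Psi^{(b-1)}$ for $a\le b$.
\item $\Psi_{a,b}(x)$ is the value of $\Psi_{a,b}$ at $t=x$. Twisting is always done before evaluation.
\item $X$ is an $r\times r$ matrix of variables, and $B[X]_{\le D}$ is the module of polynomials over a ring $B$ of degree at most $D$ in its entries.
\item $w$ denotes an extension of $v$ to $\Kb$.
\item ``For almost all $v$'' means for all but finitely many $v$, and for every $w$ above them.
\end{itemize}
For a closed subset $W\subset\GL_r(\Kb)$, fix finitely many equations, and let $W(w)$ be the zero set of their reductions modulo $w$. By the Nullstellensatz, two systems of equations give the same $W(w)$ for almost all $v$. For the same reason, any given inclusion between closed sets, or any given intersection or preimage under a morphism, is compatible with reduction for almost all $v$.

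\subsection{Heights}

For a finite subset $\mathcal X$ of a finite extension $L$ of $K$, put
\[
\hgt(\mathcal X)=\frac1{[L:K]}\sum_{u}\deg u\cdot\max\big(0,\ \max_{x\in\mathcal X}(-\ord_u x)\big),
\]
where $u$ runs over all places of $L$. This does not depend on $L$. The following properties come directly from the definition and the product formula.
\begin{enumerate}
\item[(H1)] $\hgt(\mathcal X\cup\mathcal Y)\le\hgt(\mathcal X)+\hgt(\mathcal Y)$, $\hgt(\mathcal X^{(i)})=q^i\hgt(\mathcal X)$, and $\hgt(1/x)=\hgt(x)$ for $x\neq0$.
\item[(H2)] If each element of $\mathcal Y$ is a polynomial over $\F_q$ of degree at most $d$ in the elements of $\mathcal X$, then $\hgt(\mathcal Y)\le d\hgt(\mathcal X)$.
\item[(H3)] At most $[L:K]\hgt(\mathcal X)$ places of $L$ are poles of some element of $\mathcal X$. An element $x\in L^*$ has at most $[L:K]\hgt(x)$ zeros.
\end{enumerate}

\subsection{The Hasse invariant}

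The matrix $z^{-h_i}\bigwedge^i\Psi$ has entries in $O_S[t,1/z]\cap K[[z]]=O_S[t]$. Let $B_i$ be its value at $t=\theta$, and define
\[
\Ha(X)=\prod_{\substack{1\le i<r\\ \mu_i<\mu_{i+1}}}\tr\big(B_i\cdot{\textstyle\bigwedge^i}X\big)\in O_S[X].
\]
The first part of the next lemma is the analogue of Mazur's inequality.

\begin{lemma}\label{lem:hasse}
The polygon $\NP_v(M)$ lies on or above $\HP(M)$ and has the same endpoints. A regular place $v$ is ordinary if and only if $\Ha(R_v)\ne0$ in $\F_v$.
\end{lemma}

\begin{proof}
Put $f=[\F_v:\F_q(\theta_v)]$ and $c_i=\tr\bigwedge^i\Pi_v$. Then $\NP_v(M)$ is the lower convex hull of the points $(i,\ord_{\fp_v}(c_i)/f)$. Since $\fp_v$ is separable, $\ord_{\fp_v}$ is the order of vanishing at $t=\theta_v$.

Exactly $f$ indices $0\le l<n$ satisfy $\theta_v^{q^l}=\theta_v$. For these, the reduction of $\bigwedge^i\Psi^{(l)}$ has order at least $h_i$ at $\theta_v$, with equality when $i=r$. For the other indices, the reduction of $\Psi^{(l)}$ lies in $\GL_r(\F_v[[t-\theta_v]])$. Hence $\ord_{\fp_v}(c_i)\ge fh_i$, with equality when $i=r$. This proves the first assertion.

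The two polygons therefore agree if and only if equality holds at each vertex of $\HP(M)$. If $v$ is regular, then $(t-\theta_v)^{-h_i}c_i$ takes the value $\tr(B_i\bigwedge^iR_v)$ at $t=\theta_v$. This proves the second assertion.
\end{proof}

\subsection{Frobenius elements and the Chebotarev density theorem}

For $j\ge1$, consider the connected $\F_q$-group $B\mapsto\GL_r(B[t]/t^j)$. Its Lang map $y\mapsto y(y^{(1)})^{-1}$ is a finite \'etale torsor under $\GL_r(\F_q[t]/t^j)$. Since $\theta\in O_S^*$, the matrix $\Psi$ gives an $O_S$-point of this group. It follows that the matrix $Y$ of Section \ref{sec:setup} exists and that the coefficients of $Y^{\pm1}$ are integral over $O_S$. It also follows that the coefficients of $Y\bmod t^j$ generate a finite Galois extension $K_j/K$, unramified outside $S$, with group $\Gamma\bmod t^j$.

Let $\deg v=n$, and let $\Frob_w\in\Gal(\Ks/K)$ induce $x\mapsto x^{q^n}$ modulo $w$. Put $\gamma_w=\rho(\Frob_w)^{-1}$. Then $Y^{(n)}\equiv Y\gamma_w^{-1}\pmod w$. As $\Psi_{m,n}=Y^{(m)}(Y^{(n)})^{-1}$, we obtain
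\begin{equation}\label{eq:deck}
\Psi_{m,n}\equiv Y^{(m)}\gamma_wY^{-1}\pmod w\qquad(0\le m\le n).
\end{equation}
Taking $m=0$ shows that $\gamma_w$ has characteristic polynomial $\chi_v$.

Let $\kappa=[K\cap\overline{\F}_q:\F_q]$, so that every place has degree divisible by $\kappa$. For $\kappa\mid n$, put
\[
\Gamma(n)=\{\rho(g)^{-1}:g\text{ acts on }\overline{\F}_q\text{ by }x\mapsto x^{q^n}\}.
\]
This is a coset of $\Gamma^{\geo}$, and it contains $\gamma_w$ whenever $\deg v=n$. Let $\vol_n$ be its $\Gamma^{\geo}$-invariant probability measure. The Chebotarev density theorem for $K_j/K$ takes the following form.

\begin{theorem}[{\cite[Proposition 6.4.8]{FJ}}]\label{thm:cheb}
Let $\kappa\mid n$. Let $\mathcal C\subset\Gamma(n)$ be stable under conjugation by $\Gamma$ and be a union of congruence classes modulo $t^j$. Then
\[
\#\{v:\deg v=n,\ \gamma_w\in\mathcal C\}=\kappa\vol_n(\mathcal C)\frac{q^n}{n}+O_{M,j}(q^{n/2}).
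\]
\end{theorem}

\subsection{The Tannakian category of $M$}

The $t$-motives over $K$ up to isogeny form a rigid abelian tensor category over $\F_q(t)$; see \cite{HJ,Stalder}. A subobject is represented by a saturated $K[t]$-submodule $N$ with $\tau(\sigma^*N[1/z])=N[1/z]$. Exact sequences become split exact sequences of modules on tensoring with $\F_q(t)$ over $A$.

By a \emph{tensor construction} $T(M)$ we mean a finite direct sum of motives $M^{\otimes a}\otimes(M^\vee)^{\otimes b}$. We write $T(\cdot)$ also for the corresponding representation of $\GL_r$. Let $\cT$ be the full subcategory of subquotients of tensor constructions. Sending a motive to its $t$-adic representation defines a fibre functor $V_t$ on $\cT$ over $\F_q((t))$.

\begin{theorem}[Stalder \cite{Stalder}]\label{thm:stalder}
\leavevmode
\begin{enumerate}
\item[(a)] The group scheme $\Aut^\otimes(V_t)$ is equal to $G$.
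\item[(b)] If $M$ is semisimple, then $V_t(M)$ is a semisimple Galois representation.
\item[(c)] If $M$ is semisimple with separable endomorphism algebra, then $G$ is reductive.
\end{enumerate}
\end{theorem}

Note that $G$ is smooth, since it is the Zariski closure of a group of rational points. We also use Deligne's theorem \cite[1.12--1.13]{Deligne} that any two fibre functors on $\cT$ over the same $\F_q(t)$-algebra become isomorphic after a faithfully flat base change.

\subsection{A uniform bound}

Put $g=\dim G^{\geo}$ and $\Lambda=\Gamma^{\geo}\cap(G^{\geo})^0$. Then $\Lambda$ is an open subgroup of $\Gamma^{\geo}$, and it is Zariski dense in $(G^{\geo})^0$. Let $\vol$ be its Haar probability measure.

Let $L_D$ be the module of functions $\Lambda\to\F_q[[t]]$ given by elements of $\F_q[[t]][X]_{\le D}$. It is a finite free $\F_q[[t]]$-module. Some $g$ of the entries of $X$ are algebraically independent on $(G^{\geo})^0$, and hence
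\begin{equation}\label{eq:rank}
\operatorname{rank}L_D\ge\binom{D+g}{g}.
\end{equation}

\begin{lemma}\label{lem:eta}
For fixed $D$, the quantity
\[
\eta(j)=\sup_{f\in L_D\setminus tL_D}\vol\{\gamma\in\Lambda:f(\gamma)\equiv0\pmod{t^j}\}
\]
tends to $0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
We first recall why a proper closed subset of $(G^{\geo})^0$ meets $\Lambda$ in a null set. We work over an algebraic closure of $\F_q((t))$. Among the irreducible closed subsets $W$ with $\vol(W\cap\Lambda)>0$, choose one of least dimension. Its translates by $\Lambda$ all have the same measure, and distinct translates meet in null sets. There are therefore only finitely many translates. The stabilizer of $W$ has finite index in $\Lambda$, so it is Zariski dense in the connected group $(G^{\geo})^0$. Hence $W=(G^{\geo})^0$.

Now fix $\varepsilon>0$. Let $W_j$ be the set of $f\in L_D\setminus tL_D$ for which the measure in the statement is at least $\varepsilon$. Membership depends only on $f\bmod t^jL_D$, so the $W_j$ form a decreasing sequence of compact sets. A function in all of them would be nonzero and would vanish on a set of positive measure. This is impossible by the first paragraph. Thus $W_j$ is empty for large $j$.
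\end{proof}

\section{Proof of Theorem \ref{thm:avoid}}\label{sec:avoid}

\subsection{Choice of parameters}

We may assume that $H$ is nonempty, so that $g\ge1$, and that $\kappa\mid n$. Let $I_D\subset K[X]_{\le D}$ be the subspace of polynomials that vanish on $H$, and let $b\geq 1$ be its codimension. Since $\dim H\le g-1$, we have $b=O_H(D^{g-1})$. By \eqref{eq:rank}, we can fix $D\ge1$ such that
\begin{equation}\label{eq:D}
\operatorname{rank}L_D\ge4b.
\end{equation}

Let $f_1,\dots,f_a$ be a basis of $I_D$. Let $\lambda_1,\dots,\lambda_b$ be linear forms on $K[X]_{\le D}$ whose common kernel is $I_D$. For $i\geq0$, the common kernel of $\lambda_1^{(i)},\dots,\lambda_b^{(i)}$ is then the $K$-span of $f_1^{(i)},\dots,f_a^{(i)}$, which we denote by $I_D^{(i)}$. After enlarging $S$, we may assume that the $f_l$ are $v$-integral, are linearly independent modulo $v$, and vanish on $H(v)$.

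Choose integers $c\ge e\ge0$ such that the entries of $z^e\Psi$ and $z^e\Psi^{-1}$ are polynomials in $t$ of degree at most $c$. Put
\begin{equation}\label{eq:k}
k=\left\lfloor\frac{n}{2(cD+1)}\right\rfloor,\qquad m=n-k.
\end{equation}
The $\theta_i$ are distinct elements of $K$, so for $0\le i<m$ we can define
\[
P_i=\Psi_{i+1,m}(\theta_i),\qquad P_i'=\Psi_{0,i}(\theta_i)\qquad\text{in }\GL_r(K).
\]
The implied constants in this section may depend on $M$, $H$ and the choices just fixed, but not on $n$.

\subsection{The auxiliary polynomial}

\begin{lemma}\label{lem:aux}
Let $\gamma_0\in\Gamma$. There is a polynomial $Q(t;X)\in K[t][X]_{\le D}$, of degree at most $n/4$ in $t$, with the following properties.
\begin{enumerate}
\item[(a)] $Q(\theta_i;P_i^{-1}X{P_i'}^{-1})\in I_D^{(i)}$ for $0\le i<m$.
\item[(b)] The set of coefficients of $Q$ has height $O(n^4q^m)$, uniformly in $\gamma_0$.
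\item[(c)] For every $j\ge1$,
\[
\vol\{\gamma\in\Lambda:Q(t;Y^{(m)}\gamma_0\gamma Y^{-1})\equiv0\pmod{t^j}\}\le\eta(j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $X\mapsto Y^{(m)}\gamma_0XY^{-1}$ is an automorphism of the module $\Ks[[t]][X]_{\le D}$. Following it by restriction to $\Lambda$, we get a surjection
\[
\operatorname{res}:\Ks[[t]][X]_{\le D}\longrightarrow L_D\otimes_{\F_q[[t]]}\Ks[[t]].
\]
By Nakayama's lemma, there is a set $\mathcal B$ of monomials whose images form a basis of the target. We look for $Q$ in the form
\[
Q=\sum_{\beta\in\mathcal B}\ \sum_{0\le l\le n/4}c_{\beta,l}\,t^l\beta,\qquad c_{\beta,l}\in K.
\]
By \eqref{eq:D}, there are more than $nb$ unknowns. Condition (a) amounts to $mb$ homogeneous linear equations over $K$, one for each form $\lambda_l^{(i)}$. There is therefore a nonzero solution. By Cramer's rule, we may take each of its coordinates to be $0$, $1$, or a minor of the system up to sign.

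To prove (b), let $\mathcal X$ consist of the following elements, where $i\ne l$ run over $0,\dots,m-1$: the $\theta_i$, the $(\theta_i-\theta_l)^{-1}$, the coefficients of $(z^e\Psi^{-1})^{(i)}$, and the coefficients of $\lambda_1^{(i)},\dots,\lambda_b^{(i)}$. By (H1) and (H2), $\hgt(\mathcal X)=O(n^2q^m)$. The entries of $P_i^{-1}$ and ${P_i'}^{-1}$ are polynomials over $\F_q$ of degree $O(n)$ in the elements of $\mathcal X$. The same then holds for the coefficients of the linear system. Its minors have size at most $mb$, so they have degree $O(n^2)$. Now (b) follows from (H2).

Divide $Q$ by the largest power of $t$ that divides it. This preserves (b), and it preserves (a) because $\theta_i\ne0$. By the choice of $\mathcal B$, the element $\operatorname{res}(Q)$ is now nonzero modulo $t$. Write
\[
\operatorname{res}(Q)=\sum_l\alpha_le_l,
\]
where $(e_l)$ is a basis of $L_D$, the $\alpha_l$ lie in $\Ks[[t]]$, and $\alpha_1(0)\ne0$. Choose an $\F_q$-linear map $\varphi:\Ks\to\F_q$ with $\varphi(\alpha_1(0))\ne0$. Applied to coefficients, it gives an $\F_q[[t]]$-linear map $\Ks[[t]]\to\F_q[[t]]$.

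Then $f=\sum_l\varphi(\alpha_l)e_l$ lies in $L_D\setminus tL_D$, and for every $\gamma\in\Lambda$,
\[
f(\gamma)=\varphi\big(Q(t;Y^{(m)}\gamma_0\gamma Y^{-1})\big).
\]
Hence $f\equiv0\pmod{t^j}$ on the set in (c), and that set has measure at most $\eta(j)$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $Q$ be as in Lemma \ref{lem:aux}. Let $v$ be a regular place of degree $n$ such that $R_v\in H(v)$ and $Q$ is $v$-integral. Then, for every $w$ above $v$,
\[
Q(t;Y^{(m)}\gamma_wY^{-1})\equiv0\pmod w.
\]
\end{lemma}

\begin{proof}
Since $v$ is regular, $\theta_0,\dots,\theta_{n-1}$ are distinct modulo $v$. In particular, the matrices $P_i$, $P_i'$ and their inverses are $v$-integral. Put $U=\Psi_{m,n}$. Raise the entries of \eqref{eq:Rv} to the power $q^i$, and use $\Psi^{(l+n)}\equiv\Psi^{(l)}\pmod v$. This gives
\begin{equation}\label{eq:rotate}
R_v^{(i)}\equiv\Psi_{i+1,n+i}(\theta_i)\equiv P_i\,U(\theta_i)\,P_i'\pmod v\qquad(0\le i<m).
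\end{equation}

The polynomial in Lemma \ref{lem:aux}(a) is $v$-integral and lies in the span of the $f_l^{(i)}$. These are linearly independent modulo $v$, so it is a combination of them with $v$-integral coefficients. Since $f_l^{(i)}(R_v^{(i)})=f_l(R_v)^{q^i}=0$, its reduction vanishes at $R_v^{(i)}$. By \eqref{eq:rotate}, this says that
\[
Q(\theta_i;U(\theta_i))\equiv0\pmod v\qquad(0\le i<m).
\]

Consider
\[
F(t)=Q(t;U(t))\prod_{l=m}^{n-1}(t-\theta_l)^{eD}\bmod v.
\]
This is a polynomial over $\F_v$ of degree at most $n/4+cDk$, which is less than $m$ by \eqref{eq:k}. It has $m$ distinct roots, so it is zero. Hence $Q(t;U(t))\equiv0\pmod v$ identically in $t$. Expanding in powers of $t$ and applying \eqref{eq:deck} completes the proof.
\end{proof}

\subsection{Counting the places}

Write $\Gamma(n)$ as a disjoint union of cosets $\gamma_s\Lambda$, for $1\le s\le[\Gamma^{\geo}:\Lambda]$. Let $Q_s$ be the polynomial that Lemma \ref{lem:aux} attaches to $\gamma_s$, and define
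\[
\Phi(\gamma)=Q_s(t;Y^{(m)}\gamma Y^{-1})\in\Ks[[t]]\qquad(\gamma\in\gamma_s\Lambda).
\]
Fix $j$, independently of $n$, so large that $\Lambda$ contains every element of $\Gamma^{\geo}$ that is congruent to $1$ modulo $t^j$. Each coset $\gamma_s\Lambda$ is then a union of congruence classes of $\Gamma(n)$ modulo $t^j$. Moreover, $\Phi(\gamma)\bmod t^j$ lies in $K_j[t]/t^j$ and depends only on the class of $\gamma$. Put
\[
\mathcal E=\{\gamma\in\Gamma(n):\Phi(\gamma)\equiv0\pmod{t^j}\}.
\]
By Lemma \ref{lem:aux}(c), $\vol_n(\mathcal E)\le\eta(j)$. We divide the regular places $v$ of degree $n$ with $R_v\in H(v)$ into three sets.

The first set consists of the places at which some $Q_s$ is not integral. By Lemma \ref{lem:aux}(b) and (H3), it has $O(n^4q^m)$ elements.

The second set consists of the remaining places for which $\gamma_w\notin\mathcal E$ for some $w$. For each class modulo $t^j$ outside $\mathcal E$, choose a nonzero coefficient $x\in K_j$ of $\Phi(\gamma)\bmod t^j$. There are at most $q^{r^2j}$ such classes. Each $x$ is a polynomial over $\F_q$, of degree at most $2D+1$, in the coefficients of $Q_s$, of $Y^{(m)}\bmod t^j$ and of $Y^{-1}\bmod t^j$. Thus $\hgt(x)=O_j(n^4q^m)$. By Lemma \ref{lem:vanish}, every place in the second set lies below a zero of one of these elements. By (H3), the second set has $O_j(n^4q^m)$ elements.

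The third set consists of the remaining places, for which $\gamma_w\in\mathcal E$ for every $w$. As $w$ varies, $\gamma_w$ runs over a full conjugacy class of $\Gamma$. So $\gamma_w$ lies in the largest conjugation-stable subset of $\mathcal E$, which is again a union of classes modulo $t^j$. By Theorem \ref{thm:cheb}, the third set has at most $\kappa\eta(j)q^n/n+O_j(q^{n/2})$ elements.

Altogether,
\[
\#\{v\text{ regular}:\deg v=n,\ R_v\in H(v)\}\le\kappa\eta(j)\frac{q^n}{n}+O_j\big(n^4q^{n-k}+q^{n/2}\big).
\]
By \eqref{eq:k}, $k$ grows linearly with $n$. We divide by $q^n/n$, let $n\to\infty$, and then let $j\to\infty$. By Lemma \ref{lem:eta}, this proves Theorem \ref{thm:avoid}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first find a variety $Z$ of dimension $\dim G$ whose reductions contain the matrices $R_v$. We then determine the components of $Z$ on which $\Ha$ vanishes identically, and we apply Theorem \ref{thm:avoid} to the zeros of $\Ha$ on the other components.

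\subsection{A first reduction}

Put $\Delta=\Gal(\Kc/K)$. Let $M_\Delta$ be the $K[t]$-module $\Kc[t]$ with $\tau(f)=f^{(1)}$. Since $\Kc/K$ is separable, the matrix $\Psi_\Delta$ of $\tau$ in a $K$-basis of $\Kc$ is an invertible matrix over $K$. So $M_\Delta$ is a $t$-motive whose Hodge weights and Newton slopes are all $0$. Its $t$-adic representation is the regular representation of $\Delta=G/G^0$.

Replacing $M$ by $M\oplus M_\Delta$ therefore changes neither $\Kc$ nor the isomorphism class of $G$, and it changes the set of ordinary places by at most a finite set. We assume from now on that $M_\Delta$ is a direct summand of $M$, and that the basis respects this decomposition. A subscript $\Delta$ will denote the corresponding diagonal block of a matrix.

\subsection{The Hodge cocharacter}

Let $\cO=\Kb[[z]]$. This is an $\F_q(t)$-algebra through $t\mapsto\theta+z$, because $\theta$ is transcendental. There are two fibre functors on $\cT$ over $\cO$, namely
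\[
\omega_0(N)=N\otimes_{K[t]}\cO,\qquad\omega_1(N)=\sigma^*N\otimes_{K[t]}\cO.
\]
The maps $\tau$ define a tensor isomorphism $\omega_1[1/z]\to\omega_0[1/z]$.

Let $\cG=\Aut^\otimes(\omega_0)\subset\GL_{r,\cO}$. By Deligne's theorem and Theorem \ref{thm:stalder}(a), $\cG$ becomes isomorphic to a base change of $G$ over a faithfully flat $\cO$-algebra. By descent, $\cG$ is smooth and affine, $\cG^0$ is a reductive group scheme, and $\cG/\cG^0$ is finite \'etale. The ring $\cO$ is complete with algebraically closed residue field. Hence $\cG^0$ is split, $\cG/\cG^0$ is constant, and $\cG(\cO)$ meets every component. For the same reason, the smooth $\cG$-torsor $\operatorname{Isom}^\otimes(\omega_0,\omega_1)$ has a point $\xi$ over $\cO$. We regard $\xi$ as an element of $\GL_r(\cO)$.

We have $\Psi\xi\in\cG(\cO[1/z])$. After multiplying $\xi$ on the right by an element of $\cG(\cO)$, we may assume that $\Psi\xi\in\cG^0(\cO[1/z])$. The Cartan decomposition \cite[(4.4.3)]{BT} then gives $\Psi\xi=k_1\mu(z)k_2$, with $k_1,k_2\in\cG^0(\cO)$ and $\mu$ a cocharacter of $\cG^0$. Replacing $\xi$ by $\xi(k_1k_2)^{-1}$ and $\mu$ by $k_1\mu k_1^{-1}$, we arrive at
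\begin{equation}\label{eq:cartan}
\Psi\xi=\mu(z).
\end{equation}
In particular, the weights of $\mu$ on $\cO^r$ are the Hodge weights of $M$.

Let $\Gb=\cG(\Kb)$, and let $\bar\xi$ and $\bar\mu$ be the reductions of $\xi$ and $\mu$ modulo $z$. Put
\[
Z=\operatorname{Isom}^\otimes(\omega_0,\omega_1)(\Kb)=\bar\xi\,\Gb\subset\GL_r(\Kb).
\]
Every component of $Z$ has dimension $\dim G$.

\subsection{The component containing $R_v$}

Identify $\Kc\otimes_K\Kb$ with the algebra of functions $\Delta\to\Kb$, by sending $x\otimes1$ to $s\mapsto s(x)$. For $\delta\in\Delta$, define the left translation $\ell_\delta$ by $(\ell_\delta f)(s)=f(\delta s)$.

The multiplication on $M_\Delta$ and the action of $\Delta$ on $M_\Delta$ are given by morphisms in $\cT$. So $\Gb$ acts on $\Kc\otimes_K\Kb$ by algebra automorphisms that commute with right translations, that is, by left translations. The kernel of this action is $\Gb^0$, and the image has order $|\Delta|$, because the same holds for the action of $G$ on $V_t(M_\Delta)$. Let $\Gb_\delta$ be the component that acts by $\ell_\delta$. Then $\delta\mapsto\Gb_\delta$ is an anti-isomorphism $\Delta\to\Gb/\Gb^0$.

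The cocharacter $\mu$ acts trivially on $\omega_0(M_\Delta)$, so \eqref{eq:cartan} gives $\Psi_\Delta\xi_\Delta=1$. The components of $Z$ are therefore
\begin{equation}\label{eq:Zdelta}
Z_\delta=\bar\xi\,\Gb_\delta=\{R\in Z:\Psi_\Delta R_\Delta=\ell_\delta\}\qquad(\delta\in\Delta).
\end{equation}
Let $\delta_w\in\Delta$ be the restriction of $\Frob_w$.

\begin{lemma}\label{lem:component}
For almost all regular $v$, we have $R_v\in Z_{\delta_w}(w)$.
\end{lemma}

\begin{proof}
Let $N$ be a subobject of a tensor construction $T(M)$. Choose an invertible matrix $C$ over $K[t]$ whose first columns form a basis of $N$. For $R\in\GL_r(\Kb)$, the map $T(R)$ carries the fibre of $\omega_0(N)$ at $z=0$ onto that of $\omega_1(N)$ if and only if
\begin{equation}\label{eq:block}
C^{(1)}(\theta)^{-1}\,T(R)\,C(\theta)\quad\text{is block upper triangular.}
\end{equation}
Every element of $Z$ satisfies these conditions. Conversely, a matrix satisfying all of them induces isomorphisms on the fibres of all subquotients of tensor constructions. These isomorphisms respect tensor products. They also respect morphisms, since the graph of a morphism between two subquotients lifts to a subobject of a tensor construction. So the conditions \eqref{eq:block} define $Z$, and finitely many of them suffice.

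For each of these, $C^{-1}T(\Psi)C^{(1)}$ is block upper triangular. So is the product of its twists by $1,\dots,n-1$, which equals
\begin{equation}\label{eq:telescope}
(C^{(1)})^{-1}\,T(\Psi_{1,n})\,C^{(n)}.
\end{equation}
For almost all $v$, the matrices $C^{\pm1}$ are $v$-integral, and then $C^{(n)}\equiv C\pmod v$ for $n=\deg v$. If $v$ is regular, setting $t=\theta$ and reducing shows that $R_v$ satisfies \eqref{eq:block} modulo $v$. Thus $R_v\in Z(w)$.

Finally, $\Psi_\Delta(R_v)_\Delta$ is the reduction of the matrix of $\tau^n$ on $M_\Delta$. This matrix sends each basis element $x\in\Kc$ to $x^{q^n}$. Since $s(x^{q^n})\equiv\delta_ws(x)\pmod w$ for every $s\in\Delta$, it is congruent to $\ell_{\delta_w}$ for almost all $v$. The lemma now follows from \eqref{eq:Zdelta}.
\end{proof}

\subsection{The Hasse invariant on $Z$}

The group $\Gb/\Gb^0$ acts on the $\Gb^0$-conjugacy classes of cocharacters of $\Gb^0$. Let $\Delta_\mu$ be the set of $\delta\in\Delta$ such that $\Gb_\delta$ fixes the class of $\bar\mu$. It is a subgroup of $\Delta$. Let $T_0$ be the maximal central torus of $\Gb^0$.

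\begin{lemma}\label{lem:generic}
The polynomial $\Ha$ vanishes identically on $Z_\delta$ if and only if $\delta\notin\Delta_\mu$. Its zero set in $Z$ is stable under right multiplication by $T_0$.
\end{lemma}

\begin{proof}
Let $V=\Kb^r$. Write $V_{\le a}$ and $V_{>a}$ for the sums of the weight spaces of $\bar\mu$ of weights $\le a$ and $>a$. Suppose that $\mu_i<\mu_{i+1}$, and put $a=\mu_i$. By \eqref{eq:cartan}, $B_i\bigwedge^i\bar\xi$ is the reduction of $z^{-h_i}\bigwedge^i\mu(z)$ modulo $z$. This is the projection of $\bigwedge^iV$ onto the line $\bigwedge^iV_{\le a}$ along the other weight spaces. For $\gamma\in\Gb$, the number $\tr(B_i\bigwedge^i(\bar\xi\gamma))$ is therefore the determinant of the block of $\gamma$ belonging to $V_{\le a}$. Hence
\begin{equation}\label{eq:opposite}
\Ha(\bar\xi\gamma)\ne0\iff\gamma V_{\le a}\cap V_{>a}=0\ \text{ for all }a\in\Z.
\end{equation}
The torus $T_0$ commutes with $\bar\mu$, so it preserves each $V_{\le a}$. This proves the second assertion.

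If $\delta\in\Delta_\mu$, then $\Gb_\delta$ contains an element $\gamma$ that commutes with $\bar\mu$. By \eqref{eq:opposite}, $\Ha(\bar\xi\gamma)\ne0$.

Conversely, let $\gamma\in\Gb_\delta$ satisfy $\Ha(\bar\xi\gamma)\ne0$. The stabilizers in $\Gb^0$ of the filtrations $(V_{>a})$ and $(\gamma V_{\le a})$ are parabolic subgroups. They contain the images of $\bar\mu$ and of $\gamma\bar\mu\gamma^{-1}$, respectively. Any two parabolic subgroups contain a common maximal torus \cite[14.13]{Borel}. Conjugate each of the two cocharacters into this torus, using an element of its own parabolic subgroup. We obtain commuting cocharacters $\mu'$ and $\mu''$, such that $V_{>a}$ is the sum of the weight spaces of $\mu'$ of weight $>a$, and $\gamma V_{\le a}$ is the sum of the weight spaces of $\mu''$ of weight $\le a$.

By \eqref{eq:opposite}, the weight of $\mu'$ is at most the weight of $\mu''$ on each nonzero joint eigenspace. The two cocharacters have the same determinant on $V$, so equality holds on every joint eigenspace. Thus $\mu'=\mu''$. It follows that $\gamma\bar\mu\gamma^{-1}$ is $\Gb^0$-conjugate to $\bar\mu$, that is, $\delta\in\Delta_\mu$.
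\end{proof}

\subsection{Passing to the adjoint motive}

Put
\[
W=\Big\{R\in\bigcup_{\delta\in\Delta_\mu}Z_\delta:\Ha(R)=0\Big\}.
\]
By Lemma \ref{lem:generic}, $\dim W<\dim G$. Theorem \ref{thm:avoid} involves $\dim G^{\geo}$, which may be smaller than $\dim G$. We remove this discrepancy by dividing out the centre.

\begin{lemma}\label{lem:W}
There are $o(q^n/n)$ regular places $v$ of degree $n$ such that $R_v\in W(w)$ for some $w$ above $v$.
\end{lemma}

\begin{proof}
We may assume that $W$ is nonempty. For each subobject $N\subset T(M)$, the derivative of the representation $T$ gives a morphism
\[
M\otimes M^\vee\longrightarrow N^\vee\otimes(T(M)/N)
\]
in $\cT$. Let $M^{\ad}$ be the intersection of the kernels of these morphisms. For any fibre functor $\omega$, the group scheme $\Aut^\otimes(\omega)$ is the stabilizer of all the $\omega(N)$, by the argument in Lemma \ref{lem:component}. So $\omega(M^{\ad})$ is its Lie algebra, with the adjoint action.

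The monodromy group of $M^{\ad}$ is therefore $\Ad(G)$. Since $G^0$ is reductive, the kernel of $\Ad$ on $G^0$ is its centre. Hence $\Ad(G)^0$ is semisimple, of dimension $\dim G-\dim T_0$, and it equals its own commutator subgroup. The quotient $\Gamma/\Gamma^{\geo}$ is abelian, so the geometric monodromy group of $M^{\ad}$ contains the commutator subgroup of $\Ad(G)$. It therefore also has dimension $\dim G-\dim T_0$.

Let $r'$ be the rank of $M^{\ad}$. Define a morphism $\alpha:Z\to\GL_{r'}(\Kb)$ by taking the upper left block of \eqref{eq:block} for $N=M^{\ad}$. By \eqref{eq:telescope}, we have $R_v(M^{\ad})=\alpha(R_v)$ for almost all regular $v$. Also $\alpha(\bar\xi\gamma)=\alpha(\bar\xi)\Ad(\gamma)$, so $\alpha$ is constant on each coset $RT_0$. By Lemma \ref{lem:generic}, $W$ is a union of such cosets. Hence
\[
\dim\overline{\alpha(W)}\le\dim W-\dim T_0<\dim G-\dim T_0.
\]
Let $H$ be the union of the finitely many conjugates of $\overline{\alpha(W)}$ over $K$. It is the set of points of a $K$-subvariety of the same dimension. For almost all regular $v$, the condition $R_v\in W(w)$ implies $R_v(M^{\ad})\in H(v)$. The lemma follows from Theorem \ref{thm:avoid}, applied to $M^{\ad}$ and $H$.
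\end{proof}

\subsection{Completion of the proof}

Lemmas \ref{lem:hasse}, \ref{lem:component} and \ref{lem:generic} give the following two statements, for almost all regular $v$ and every $w$ above $v$.
\begin{enumerate}
\item If $\delta_w\notin\Delta_\mu$, then $v$ is not ordinary.
\item If $\delta_w\in\Delta_\mu$ and $v$ is not ordinary, then $R_v\in W(w)$.
\end{enumerate}

We claim that $\Delta_\mu$ is normal in $\Delta$. If not, some conjugacy class of $\Delta$ meets both $\Delta_\mu$ and its complement. By (1), almost all regular places with this Frobenius class are not ordinary. By (2), applied with a different $w$, they are counted by Lemma \ref{lem:W}. But the Chebotarev density theorem gives $\gg q^n/n$ such places for infinitely many $n$, a contradiction.

Let $K_M$ be the fixed field of $\Delta_\mu$. An unramified place $v$ splits completely in $K_M$ if and only if $\delta_w\in\Delta_\mu$. Thus (1) gives part (i) of the theorem. Part (ii) follows from (2), Lemma \ref{lem:W} and the bound $O(q^{n/2})$ for the places that are not regular.

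By the Chebotarev density theorem, the number of places of degree $n$ that split completely in $K_M$ is
\[
\frac{d\cdot\mathbf 1_{d\mid n}}{[K_M:K]}\,\frac{q^n}{n}+O(q^{n/2}).
\]
This gives \eqref{eq:asymp}. A set with $o(q^n/n)$ places of degree $n$ has Dirichlet density zero, and the last assertion follows. \qed

\begin{remark}
The proof shows that $[K_M:K]$ is the number of $\Gb^0$-conjugacy classes into which the $\Gb$-conjugacy class of the Hodge cocharacter $\bar\mu$ decomposes.
\end{remark}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:A}}\label{sec:ext}

\subsection{Proof of Theorem \ref{thm:general}}

For $e\ge0$, we have $z=(t^{1/p^e}-\theta^{1/p^e})^{p^e}$. The matrix $\Psi$ therefore defines a motive $M_e$ with coefficient ring $\F_q[t^{1/p^e}]$ over the field $K(\theta^{1/p^e})$. This field is purely inseparable over $K$. We may thus identify its places, residue fields, regular places and absolute Galois group with those of $K$.

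The length of $M_e$ in the isogeny category is nondecreasing in $e$ and is at most $r$. Fix $e$ for which the length is maximal, and let $M^{\mathrm{ss}}$ be the direct sum of the composition factors of $M_e$. We define
\begin{equation}\label{eq:nu}
\nu(M)=p^{-e}\,\HP(M^{\mathrm{ss}}),
\end{equation}
meaning that each slope is divided by $p^e$.

We first show that $M^{\mathrm{ss}}$ has reductive monodromy group. By the choice of $e$, its composition factors remain simple when $e$ is replaced by any $e'\ge e$. By Theorem \ref{thm:stalder}(b), its Galois representation remains semisimple over each field $\F_q((t^{1/p^{e'}}))$. A subrepresentation over the union of these fields is defined over one of them, so the representation is semisimple over the union. The union is perfect, so the representation is semisimple over an algebraic closure. The unipotent radical of the monodromy group acts trivially on each irreducible summand, and is therefore trivial.

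For almost all $v$, the motives $M$ and $M^{\mathrm{ss}}$ have the same polynomial $\chi_v$. Every prime of $A$ is totally ramified, of index $p^e$, in $\F_q[t^{1/p^e}]$. Hence
\[
\NP_v(M)=p^{-e}\,\NP_v(M^{\mathrm{ss}})\qquad\text{for almost all }v.
\]
Part (i) now follows from Lemma \ref{lem:hasse}, and part (ii) from Theorem \ref{thm:main}, both applied to $M^{\mathrm{ss}}$. The resulting field $K_M$ lies in $\Kc$, since the monodromy group of $M^{\mathrm{ss}}$ is a quotient of a base change of $G$. Finally, $\nu(M)=\NP_v(M)$ for some $v$, so $\nu(M)$ lies on or above $\HP(M)$. \qed

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $\iota:\mathbf A\to K$ be an injective homomorphism of $\F_q$-algebras. Let $J\subset\mathbf A\otimes K$ be the ideal generated by the elements $a\otimes1-1\otimes\iota(a)$. An $\mathbf A$-motive is a finitely generated projective $\mathbf A\otimes K$-module $M$, with an isomorphism $\tau$ from $\sigma^*M$ to $M$ away from $J$. Its Hodge weights are given by the elementary divisors of $\tau$ at $J$. For almost all $v$, the characteristic polynomial $\chi_v$ of $\tau^{\deg v}$ on the reduction has coefficients in $\mathbf Q=\operatorname{Frac}\mathbf A$. Its roots are units at every prime of $\mathbf A$ other than $\mathfrak P_v=\ker(\mathbf A\to\F_v)$. The Newton slopes are their valuations at $\mathfrak P_v$, divided by $[\F_v:\mathbf A/\mathfrak P_v]$.

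Choose $t\in\mathbf A$ that is not a $p$-th power, and put $\theta=\iota(t)$. Then $\mathbf A$ is finite over $A=\F_q[t]$, and $\mathbf Q/\F_q(t)$ is separable. Let $M_*$ be $M$ regarded as a $K[t]$-module. It is a $t$-motive, and we compare its invariants with those of $M$.

The $K$-algebra $(\mathbf A\otimes K)/(z)=\mathbf Q\otimes_{\F_q(t)}K$ is \'etale. So the $z$-adic completion of $\mathbf A\otimes K$ is the product of its $J$-adic completion $K[[z]]$ and a ring over which $\tau$ is an isomorphism. The Hodge weights of $M_*$ are thus those of $M$, together with zeros.

For almost all regular $v$, the prime $\mathfrak P_v$ is unramified over $\fp_v$, and $A/\fp_v=\mathbf A/\mathfrak P_v=\F_v$. The characteristic polynomial for $M_*$ is the norm of that for $M$. So the Newton slopes of $M_*$ at $v$ are those of $M$, together with the same number of zeros. Such a place is ordinary for $M$ if and only if it is ordinary for $M_*$.

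Finally, $V_t(M_*)=\bigoplus_{\lambda\mid t}V_\lambda(M)$. Let $\Omega$ be an algebraic closure of $\F_q((t))$. Each $\mathbf Q_\lambda$ is separable over $\F_q((t))$. Hence $V_t(M_*)\otimes\Omega$ is the direct sum of the representations $V_\lambda(M)\otimes_{\mathbf Q_\lambda}\Omega$, over all $\lambda\mid t$ and all $\F_q((t))$-embeddings of $\mathbf Q_\lambda$ in $\Omega$. The monodromy group of $M_*$ over $\Omega$ maps onto the reductive monodromy group of each summand. Its unipotent radical therefore acts trivially on every summand, and is trivial. Theorem \ref{thm:main}, applied to $M_*$, completes the proof. \qed

\section{Proofs of the examples}\label{sec:ex}

\subsection{Proof of Example \ref{ex:weight}}

The formula for $a_\fp$ is obtained by expanding the trace of the product $\Pi_v$. The Hodge weights are $0$ and $k$, so a prime $\fp$ is ordinary if and only if $\fp\nmid a_\fp$. By Theorem \ref{thm:main}, it suffices to prove that $G=\GL_2$.

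Put $x=(-\theta)^k$. Modulo $t$, the vectors fixed by $\tau$ are the $(y,y^q)$ with $xy^{q^2}+y^q-y=0$. Setting $u=y^{1-q}$, we see that the $q+1$ lines in this $\F_q$-plane correspond to the roots of
\[
u^{q+1}-u^q=x.
\]
The Galois group of this equation over $\overline{\F}_q(x)$ is a subgroup of $\mathrm{PGL}_2(\F_q)$ that is transitive on the lines. Its order is divisible by $q$, since $u=0$ has ramification index $q$ over $x=0$. So it contains one Sylow $p$-subgroup of $\mathrm{PGL}_2(\F_q)$, and by transitivity it contains them all. They generate $\mathrm{PSL}_2(\F_q)$, which is perfect for $q\ge4$. The field $\overline{\F}_q(\theta)$ is purely inseparable over a cyclic extension of $\overline{\F}_q(x)$, so the Galois group over $\overline{\F}_q(\theta)$ still contains $\mathrm{PSL}_2(\F_q)$. Hence $G$ is not solvable.

Suppose that $G^0$ is solvable. If it does not consist of scalars, it fixes exactly one or two lines over an algebraic closure. Then $G$ permutes these lines and is solvable, a contradiction. If $G^0$ consists of scalars, then the ratio of the eigenvalues of each element of $\Gamma$ is a root of unity, so $\tr^2/\det$ takes values in $\overline{\F}_q$. This fails at the place $\theta=1$, where Frobenius has trace $1$ and determinant $-(t-1)^k$.

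Therefore $G^0$ contains $\mathrm{SL}_2$. As $-(t-1)^k$ has infinite order, $G=\GL_2$. \qed

\subsection{Proof of Example \ref{ex:none}}

Put $f=[\F_v:\F_q(\theta_v)]$. In (a), the Hodge weights are $0$ and $2$. Both eigenvalues of $\Pi_v$ equal $\fp_v^f$, so both Newton slopes equal $1$.

In (b), the cokernel of $\tau$ has dimension $1$ over $K$, so the Hodge weights are $0,\dots,0,1$. The Frobenius is multiplication by a $p$-th root of $\fp_v^f$, so all $p$ Newton slopes equal $1/p$. By Lemma \ref{lem:hasse}, the Newton slopes of any subobject sum to an integer. Hence there is no nonzero proper subobject. \qed

\end{document}
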